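\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\OO{\mathcal O}
\def\Sym{\mathfrak S}
\def\GL{\operatorname{GL}}
\def\Mat{\operatorname{M}}
\def\conv{\operatorname{conv}}
\def\diag{\operatorname{diag}}
\def\den{\operatorname{den}}
\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon

\begin{document}

\title[Non-archimedean joint spectra]
{The positive boundary of a non-archimedean joint spectrum is polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the real numbers, the joint spectrum of a finite set of matrices
need not be a polyhedron.
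We decide the same question over non-archimedean fields.
The positive boundary is always polyhedral, and its vertices come from
products whose length is bounded in terms of the dimension alone.
The whole joint spectrum, however, can have infinitely many extreme points,
already in $\GL_2(\Q_p)$ for $p\ge5$.
Our argument handles several absolute values at once, so it also shows that
the maximal growth rate of the denominators of products of rational matrices
is attained by a periodic product and is computable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The joint spectrum is a vector-valued version of the joint spectral radius
of Rota and Strang~\cite{RS60}, due to Breuillard and Sert~\cite{BS21}.
Let $K$ be a field with an absolute value.
The \emph{Jordan vector} of $g\in\GL_d(K)$ is
$\lambda(g)=(\log|\mu_1|,\ldots,\log|\mu_d|)$, where $\mu_1,\ldots,\mu_d$
are the eigenvalues of $g$, arranged so that $|\mu_1|\ge\cdots\ge|\mu_d|$.
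The \emph{joint spectrum} of a nonempty finite set $S\subset\GL_d(K)$
is the compact set
$$
J(S)=\overline{\bigcup_{n\ge1}\frac1n\,\lambda(S^n)}\ \subset\ \R^d,
$$
where $S^n$ is the set of products of $n$ elements of $S$.
When $K$ is a local field and $S$ acts irreducibly, this agrees with the
definition by singular values; see Theorems 1.1 and 1.2 of~\cite{BS21}
and the remark at the end of its introduction.

We call a linear form $\chi(x)=\chi_1x_1+\cdots+\chi_dx_d$ on $\R^d$
\emph{dominant} if $\chi_1\ge\cdots\ge\chi_d$, and \emph{strictly dominant}
if all these inequalities are strict.
Adapting a term of~\cite{BS21}, we define the \emph{positive boundary}
of the convex hull $\conv J(S)$ as the union of its faces on which some
strictly dominant form is maximal.
It records the joint spectral radii of $S$ in all algebraic representations
of $\GL_d$.
One may ask whether the following statements hold for every finite set $S$:
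\begin{enumerate}
\item the maximum of $x_1$ on $J(S)$, which is the logarithm of the joint
spectral radius, is attained by a finite product;
\item the positive boundary is a finite union of polytopes whose vertices
are attained by finite products;
\item $\conv J(S)$ is a polytope.
\end{enumerate}

Over $\R$ all three are false.
Statement (1) is the finiteness conjecture of Lagarias and Wang~\cite{LW95}.
It follows from (2), and it was refuted by Bousch and Mairesse~\cite{BM02}.
Breuillard and Sert singled out polyhedrality as the analogue of the
finiteness conjecture for the joint spectrum, and refuted it in
$\operatorname{SL}_2(\R)\times\operatorname{SL}_2(\R)$
\cite[Proposition 1.13]{BS21}.
Polytopes do appear when a finite-state coding is available, as for rotation
sets of subshifts of finite type~\cite{Zie95} and joint translation spectra
of word metrics on hyperbolic groups~\cite[Proposition 7.1]{CRS24}.

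Over non-archimedean fields, Breuillard~\cite{Bre11},
\cite[Theorem 7]{Bre21} proved that (1) is true.
By a theorem of Shitov~\cite{Shi19}, his product has length $O(d\log d)$.
Applied to other representations, this result gives an optimal product for
each dominant form $\chi$ with integer coefficients, but the bound on its
length grows with $\chi$.
It therefore does not exclude infinitely many vertices on the positive
boundary, nor irrational forms having no optimal product.
As far as we know, (2) and (3) have remained undecided over non-archimedean
fields. We decide both.

\par\medskip\noindent\textbf{Main Theorem}
(Theorems~\ref{thm:positive} and~\ref{thm:negative})\ \
Let $K$ be a field with a non-archimedean absolute value.
\begin{enumerate}
\item[(i)] There is an integer $N$, depending only on $d$, such that for every
nonempty finite set $S\subset\GL_d(K)$ the positive boundary of $\conv J(S)$
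is a finite union of polytopes with vertices in
$\bigcup_{n\le N}\frac1n\lambda(S^n)$.
\item[(ii)] If $K$ is a local field whose residue field has at least four
elements, then there is a set $S$ of four matrices, generating a
Zariski-dense subgroup of $\GL_2(K)$, such that $\conv J(S)$ has infinitely
many extreme points.
\end{enumerate}
\par\medskip

We obtain (i) from a statement about words of a fixed length.
Given finitely many matrix representations of a free monoid, possibly over
different non-archimedean fields, we maximize a weighted product of their
norms over the words of length $n$.
A rank estimate and Ramsey's theorem show that the lexicographically first
maximizer has the form $xu^my$, where the lengths of $x$, $u$ and $y$ are
bounded independently of $n$, of the matrices and of the weights.
Passing to a lexicographically first word in order to force periodicity is an
idea from the study of lengths of algebras; see Pappacena~\cite{Pap97}.
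Estimating the rank of an entrywise product that is close to the identity is
a familiar device in combinatorics; see Alon~\cite{Alo09}.

The value of $N$ that we get is doubly exponential in $d$.
We do not determine the best value, but we show that it is at least $2^{d/2}$
for even $d$. Thus the polynomial bound known for (1) cannot hold for (2).

Finally, we use several $p$-adic absolute values together to compute the
maximal growth rate of the denominators of products of finitely many
rational matrices.

\section{Matrices over valued fields}\label{sec:prelim}

This section fixes the notation and records two standard facts.

\subsection{Jordan vectors and Cartan vectors}

By a \emph{valued field} we mean a field $K$ with a real-valued absolute
value satisfying $|a+b|\le\max\{|a|,|b|\}$.
It need not be complete or discretely valued.
We fix an extension of the absolute value to an algebraic closure,
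and put $\OO=\{a\in K:|a|\le1\}$.
The \emph{reduction} of a matrix over $\OO$ is its image over the residue
field.

For $g\in\Mat_d(K)$, let $\Vert g\Vert$ be the largest absolute value of an
entry, and $\rho(g)$ the largest absolute value of an eigenvalue.
Then $\Vert gh\Vert\le\Vert g\Vert\,\Vert h\Vert$ and
$\rho(g)\le\Vert g\Vert$.

Every $g\in\GL_d(K)$ lies in
$\GL_d(\OO)\diag(z_1,\ldots,z_d)\GL_d(\OO)$ for some $z_i\in K$ with
$|z_1|\ge\cdots\ge|z_d|$.
Its \emph{Cartan vector} is $\kappa(g)=(\log|z_1|,\ldots,\log|z_d|)$.

For $1\le k\le d$, put $\omega_k(x)=x_1+\cdots+x_k$ and let $\sigma_k(g)$ be
the $k$-th exterior power of $g$.
Put also $\omega_{d+1}=-\omega_d$ and $\sigma_{d+1}(g)=\det(g)^{-1}$.
Then $\omega_k(\kappa(g))=\log\Vert\sigma_k(g)\Vert$ and
$\omega_k(\lambda(g))=\log\rho(\sigma_k(g))$ for all $k$.
A dominant form $\chi$ equals $\sum_{k=1}^{d+1}t_k\omega_k$, with the
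nonnegative coefficients
$$
t_k=\chi_k-\chi_{k+1}\quad(k<d),\qquad
t_d=\max\{\chi_d,0\},\qquad t_{d+1}=\max\{-\chi_d,0\}.
$$
Hence
\begin{equation}\label{eqn:weights}
e^{\chi(\kappa(g))}=\prod_{k=1}^{d+1}\Vert\sigma_k(g)\Vert^{t_k},\qquad
e^{\chi(\lambda(g))}=\prod_{k=1}^{d+1}\rho(\sigma_k(g))^{t_k},\qquad
\sum_{k=1}^{d+1}t_k\le3\max_i|\chi_i|.
\end{equation}

\subsection{Two lemmas}

\begin{lem}\label{lem:powers}
Let $K$ be a valued field and $g\in\Mat_d(K)$.
If $\rho(g)=0$, then $g^d=0$.
If $\rho(g)>0$, then $\Vert g^m\Vert/\rho(g)^m$ is bounded for $m\ge0$.
\end{lem}

\begin{proof}
The coefficient of $T^{d-j}$ in the characteristic polynomial of $g$ has
absolute value at most $\rho(g)^j$.
By the Cayley--Hamilton theorem,
$\Vert g^m\Vert\le\max_{1\le j\le d}\rho(g)^j\Vert g^{m-j}\Vert$
for all $m\ge d$. Both assertions follow.
\end{proof}

\begin{lem}[Ramsey]\label{lem:Ramsey}
Suppose that the edges of a finite complete graph are colored with
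$1,\ldots,r$, and that every clique of color $k$ has at most $m_k$ vertices.
Then the graph has at most $(r+1)^{m_1+\cdots+m_r}$ vertices.
\end{lem}

\begin{proof}
A single vertex counts as a clique of every color, so the graph is empty if
some $m_k$ is zero. We use induction on $m=\sum m_k$.
Fix a vertex. Among the vertices joined to it by color $k$, every clique of
color $k$ has at most $m_k-1$ vertices.
So there are at most $1+r(r+1)^{m-1}\le(r+1)^m$ vertices in all.
\end{proof}

\section{Properties of optimal words}\label{sec:words}

Throughout this section, $A$ is a nonempty finite ordered alphabet,
$A^*$ is the free monoid on $A$, and $|w|$ is the length of a word $w$.
We fix valued fields $K_1,\ldots,K_r$, which need not be related to each
other, and monoid homomorphisms $\pi_k\colon A^*\to\Mat_{d_k}(K_k)$.
We also fix an integer
\begin{equation}\label{eqn:N}
N\ge(r+1)^{d_1^4+\cdots+d_r^4}.
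\end{equation}

\begin{defn}
For real \emph{weights} $t_1,\ldots,t_r\ge0$, put
$$
\Phi(w)=\prod_{k=1}^r\Vert\pi_k(w)\Vert^{t_k},\qquad
\Psi(w)=\prod_{k=1}^r\rho(\pi_k(w))^{t_k},\qquad
\Phi_n=\max_{|w|=n}\Phi(w),
$$
where the factors with $t_k=0$ are omitted.
A word $w$ is \emph{optimal} if $\Phi(w)=\Phi_{|w|}$.
\end{defn}

Clearly $\Psi(w)\le\Phi(w)$, $\Psi(w^m)=\Psi(w)^m$ and
$\Phi_{m+n}\le\Phi_m\Phi_n$.

We begin with an exchange inequality for matrices of small rank.

\begin{lem}\label{lem:exchange}
Let $M=(M_{ij})_{i,j\in I}$ be a finite square matrix over a valued field,
with nonzero diagonal entries and of rank at most $R$.
If $|I|>R^2$, then there are $i\ne j$ such that
$$|M_{ij}M_{ji}|\ge|M_{ii}M_{jj}|.$$
\end{lem}

\begin{proof}
The matrix $(M_{ij}M_{ji})$ is a submatrix of the Kronecker product of $M$
with its transpose, so it has rank at most $R^2$.
Rescaling rows and columns, we see that the same is true of the matrix $Q$
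given by
$$Q_{ij}=\frac{M_{ij}M_{ji}}{M_{ii}M_{jj}}.$$
Its diagonal entries are equal to $1$.
If all its other entries had absolute value less than $1$, then its reduction
would be the identity matrix, and $Q$ would have rank $|I|>R^2$.
\end{proof}

Because the inequality involves only two indices, it can be made to hold
for several matrices at the same time.

\begin{lem}\label{lem:simultaneous}
For $1\le k\le r$, let $M^{(k)}=(M^{(k)}_{ij})_{0\le i,j\le N}$ be a matrix
over $K_k$ with nonzero diagonal entries and of rank at most $d_k^2$.
Then there are $i<j$ such that
$$
|M^{(k)}_{ij}M^{(k)}_{ji}|\ge|M^{(k)}_{ii}M^{(k)}_{jj}|
\qquad\mbox{for all $k$.}
$$
\end{lem}

\begin{proof}
Otherwise, color each pair $\{i,j\}$ with some $k$ for which the inequality
fails. By Lemma~\ref{lem:exchange}, applied to principal submatrices,
a clique of color $k$ has at most $d_k^4$ vertices.
There are $N+1$ vertices, which contradicts Lemma~\ref{lem:Ramsey}
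and~(\ref{eqn:N}).
\end{proof}

\begin{prop}\label{prop:shape}
Let $n>N$ and suppose that $\Phi_n>0$.
Then the lexicographically first optimal word of length $n$ has the form
$xu^my$, where $u$ is nonempty, $|xu|\le N$ and $|y|\le N$.
\end{prop}

\begin{proof}
Discarding the indices $k$ with $t_k=0$ preserves~(\ref{eqn:N}),
so we may suppose that all weights are positive.
Let $w=s_1\cdots s_n$ be the word in question.
For $0\le i\le N$, write
$$
w=p_iv_iq_i,\qquad\mbox{where } |p_i|=i,\quad |v_i|=n-N,\quad |q_i|=N-i.
$$
Put $w_{ij}=p_iv_jq_i$. All these words have length $n$, and $w_{ii}=w$.

For each $k$, let $f_k\colon\Mat_{d_k}(K_k)\to K_k$ be a matrix entry with
$|f_k(\pi_k(w))|=\Vert\pi_k(w)\Vert$. This number is nonzero because
$\Phi(w)>0$. Define
$$
M^{(k)}_{ij}=f_k(\pi_k(w_{ij}))
=f_k\bigl(\pi_k(p_i)\,\pi_k(v_j)\,\pi_k(q_i)\bigr).
$$
This is the value at $\pi_k(v_j)$ of a linear form on $\Mat_{d_k}(K_k)$ that
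depends only on $i$. Hence $M^{(k)}$ has rank at most $d_k^2$.
Lemma~\ref{lem:simultaneous} provides $i<j$ such that
$$
\Vert\pi_k(w_{ij})\Vert\cdot\Vert\pi_k(w_{ji})\Vert
\ \ge\ |M^{(k)}_{ij}M^{(k)}_{ji}|\ \ge\ \Vert\pi_k(w)\Vert^2
\qquad\mbox{for all $k$.}
$$
Raising to the powers $t_k$ and multiplying, we get
$\Phi(w_{ij})\Phi(w_{ji})\ge\Phi_n^2$.
Neither factor exceeds $\Phi_n$, so both $w_{ij}$ and $w_{ji}$ are optimal.

\medskip
Now we use the lexicographic order.
Since $w=p_iv_iq_i$ does not come after $w_{ij}=p_iv_jq_i$, the word $v_i$
does not come after $v_j$.
Since $w=p_jv_jq_j$ does not come after $w_{ji}=p_jv_iq_j$, the word $v_j$
does not come after $v_i$. Thus $v_i=v_j$, that is,
$$
s_a=s_{a+j-i}\qquad\mbox{for } i<a\le i+n-N.
$$
Let $u=s_{i+1}\cdots s_j$.
It follows that $s_{i+1}\cdots s_{j+n-N}=u^mu'$ for some $m\ge1$ and some
proper prefix $u'$ of $u$.
Put $x=p_i$ and $y=u'q_j$.
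Then $w=xu^my$, $|xu|=j\le N$ and $|y|<(j-i)+(N-j)\le N$.
\end{proof}

The next theorem is a finiteness property that is uniform in the weights.
For $r=1$ it is due to Breuillard~\cite[Theorem 7]{Bre21},
with a much better value of $N$.

\begin{thm}\label{thm:words}
There are constants $n_0$ and $C\ge1$, independent of the weights,
with the following property. For any weights $t_1,\ldots,t_r\ge0$, let
$$\beta=\max_{1\le|u|\le N}\Psi(u)^{1/|u|}.$$
Then
\begin{enumerate}
\item[(i)] $\Phi_n\le C^{t_1+\cdots+t_r}\beta^n$ for all $n\ge n_0$;
\item[(ii)] $\Phi_n\ge\beta^n$ for all $n\ge1$;
\item[(iii)] $\Psi(w)\le\beta^{|w|}$ for every nonempty word $w$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)\ \
There are finitely many triples $(x,u,y)$ of words of length at most $N$ with
$u$ nonempty. For such a triple, $|xu^my|/|u|-m$ does not depend on $m$.
By Lemma~\ref{lem:powers}, we can therefore choose $C\ge1$ such that
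\begin{equation}\label{eqn:C}
\Vert\pi_k(xu^my)\Vert\le C\,\rho(\pi_k(u))^{|xu^my|/|u|}
\end{equation}
for all these triples, all $m\ge0$ and all $k$ with $\rho(\pi_k(u))>0$.
Put $n_0=N(2+\max_kd_k)$.

Let $n\ge n_0$. There is nothing to prove if $\Phi_n=0$.
Otherwise, take the optimal word $xu^my$ of Proposition~\ref{prop:shape}.
Then $m\ge(n-2N)/N\ge d_k$ for all $k$.
If $t_k>0$, then $\pi_k(u)^m\ne0$, so $\rho(\pi_k(u))>0$ by
Lemma~\ref{lem:powers}. Now~(\ref{eqn:C}) gives
$$
\Phi_n\le C^{t_1+\cdots+t_r}\,\Psi(u)^{n/|u|}\le C^{t_1+\cdots+t_r}\beta^n.
$$

\medskip
(ii)\ \
If $u$ attains $\beta$, then
$\beta^{n|u|}=\Psi(u^n)\le\Phi_{n|u|}\le\Phi_n^{|u|}$.

\medskip
(iii)\ \
By (i), $\Psi(w)^m\le\Phi_{m|w|}\le C^{t_1+\cdots+t_r}\beta^{m|w|}$ for
all large $m$. Take $m$-th roots and let $m\to\infty$.
\end{proof}

The following example shows that $N$ must grow at least exponentially with
$r$, even when all the fields coincide and all $d_k$ are equal to $2$.

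\begin{exmp}\label{ex:counter}
Let $K$ be a valued field with an element $\varpi$ such that
$0<|\varpi|<1$. Let $A=\{0,1,\ldots,r\}$ and $t_1=\cdots=t_r=1$. Put
$$
U=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&\varpi\\ 1&0\end{pmatrix},\qquad
\pi_k(j)=\begin{cases}
I&\mbox{if } j<k-1,\\
U&\mbox{if } j=k-1,\\
V&\mbox{if } j\ge k.
\end{cases}
$$
Then $\rho(\pi_k(w))\le1$, with equality exactly when the reduction of
$\pi_k(w)$ is not nilpotent.
This means that the factors $U$ and $V$ alternate and are equal in number.

Let $n_j$ be the number of occurrences of the letter $j$ in $w$.
If $\Psi(w)=1$, then $n_{k-1}=n_k+\cdots+n_r$ for $1\le k\le r$,
whence $|w|=2^rn_r$.
On the other hand, the word of length $2^r$ whose $i$-th letter is the
exponent of $2$ in $i$ has $\Psi=1$.
So the maximum of $\Psi(w)^{1/|w|}$ is $1$, and it is first attained at
length $2^r$.
\end{exmp}

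\section{Joint spectra}\label{sec:spectra}

We now regard a nonempty finite set $S\subset\GL_d(K)$ as an alphabet, and
write $\lambda(w)$ for the Jordan vector of the product of the letters of $w$.

\subsection{The positive boundary}

The symmetric group $\Sym_d$ acts on $\R^d$ by permuting the coordinates.
Put $P(S)=\conv(\Sym_d\,J(S))$.

\begin{thm}\label{thm:positive}
Let $K$ be a valued field and $S\subset\GL_d(K)$ a nonempty finite set. Put
$$
N=(d+2)^{16^d}\qquad\mbox{and}\qquad
E=\{\lambda(u)/|u|:1\le|u|\le N\}.
$$
\begin{enumerate}
\item[(i)] Every dominant form has the same maximum on $J(S)$ as on the finite
set $E$.
\item[(ii)] $P(S)$ is the polytope $\conv(\Sym_d\,E)$.
The positive boundary of\/ $\conv J(S)$ is a union of faces of $P(S)$,
and these faces have their vertices in $E$.
\item[(iii)] For all $n\ge1$, the set $\conv(\Sym_d\,\kappa(S^n))$ contains
$nP(S)$, and the Hausdorff distance between the two is bounded independently
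of $n$.
\item[(iv)] If\/ $\log|K^\times|=\Z$, then the coordinates of the vertices of
$P(S)$ are rational with denominators at most $dN$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Section~\ref{sec:words} to the $r=d+1$ representations $\sigma_k$.
The fourth powers of their dimensions add up to
$\sum_{k=0}^d\binom dk^4\le16^d$, so $N$ satisfies~(\ref{eqn:N}).
For a dominant form $\chi$, take the weights in~(\ref{eqn:weights}).
Then $\log\beta=\max_E\chi$.

\medskip
(i)\ \
By Theorem~\ref{thm:words}~(iii), $\chi(\lambda(w))/|w|\le\max_E\chi$ for every
nonempty word $w$. Moreover $E\subset J(S)$.

\medskip
(ii)\ \
Let $\ell$ be any linear form, and let $\chi$ be the dominant form obtained by
sorting its coefficients. The rearrangement inequality says that
\begin{equation}\label{eqn:rearrange}
\max_{\tau\in\Sym_d}\ell(\tau x)=\chi(x)\qquad
\mbox{whenever } x_1\ge\cdots\ge x_d.
\end{equation}
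By (i), $\ell$ has the same maximum on $P(S)$ as on $\conv(\Sym_d\,E)$.
Hence these compact convex sets are equal.

Let $F$ be the face of $P(S)$ on which a strictly dominant form $\chi$ is
maximal. If $x\in E$ and $\tau x\ne x$, then $\chi(\tau x)<\chi(x)$.
So the vertices of $F$ lie in $E$, and $F\subset\conv J(S)\subset P(S)$.
Therefore $F$ is also the face of $\conv J(S)$ on which $\chi$ is maximal.

\medskip
(iii)\ \
By Theorem~\ref{thm:words}~(i),~(ii) and~(\ref{eqn:weights}),
every dominant form $\chi$ satisfies
$$
0\ \le\ \max_{\kappa(S^n)}\chi-n\max_E\chi\ \le\ 3\log C\cdot\max_i|\chi_i|,
$$
the first inequality for $n\ge1$ and the second for $n\ge n_0$.
Here $C$ and $n_0$ do not depend on $\chi$.
By~(\ref{eqn:rearrange}), the same bounds hold for the difference of the
support functions of $\conv(\Sym_d\,\kappa(S^n))$ and $nP(S)$.
This proves the assertion.

\medskip
(iv)\ \
Up to sign, the coordinates of $\lambda(u)$ are the slopes of the Newton
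polygon of a polynomial of degree $d$ over $K$.
So they are rational with denominators at most $d$.
\end{proof}

Since $N$ does not depend on $S$ and a word contains only finitely many
letters, (i) remains true for infinite sets $S$, with suprema in place of
maxima.

\begin{exmp}\label{ex:lower}
Let $d=2r$, and suppose that the absolute value of $K$ is nontrivial.
We show that Theorem~\ref{thm:positive}~(i) fails if $N$ is replaced by a
number less than $2^r$.
In Example~\ref{ex:counter}, choose $\varpi$ of the form $\varpi_0^{r^2}$.
For integers $m_j$ to be specified, let $S$ consist of the block diagonal
matrices
$$
\varpi_0^{m_j}\diag\bigl(\pi_1(j),\ \varpi\pi_2(j),\ \ldots,\
\varpi^{r-1}\pi_r(j)\bigr),\qquad 0\le j\le r.
$$
The eigenvalues of $\pi_k(w)$ have absolute values between
$|\varpi|^{|w|}$ and $1$.
Hence $\lambda(w)$ is the concatenation of the Jordan vectors of the blocks.
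Let $\chi$ be the dominant form with coefficients $(r-k+1,r-k)$ on the
$k$-th block. Its coefficients add up to $r^2$, and
$$
\chi(\lambda(w))=\log\Psi(w)+\sum_{j=0}^r n_j(m_j+l_j)\log|\varpi|
$$
for some integers $l_j$ that depend neither on $w$ nor on the $m_j$.
With $m_j=-l_j$, the maximum of $\chi$ on $J(S)$ is first attained at length
$2^r$.
\end{exmp}

\subsection{The rest of the boundary}

We turn to statement (3) of the introduction.
Our examples contain a matrix that carries an attracting direction to a
repelling one, and so causes arbitrarily long cancellations.
Over $\R$, cancellations of this kind are known to make the lower spectral
radius irregular~\cite{BM15}.

Let $K$ be a complete valued field, let $0<|\varpi|<1$, and choose the base of
the logarithm so that $\log|\varpi|=-1$.
Let $D\subset\OO$ be a finite set of \emph{digits} and let
$\eta,\zeta\in\OO$. We assume that $\eta$, $\zeta$ and the digits have
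pairwise distinct residues.
Fix a sequence of digits $\eps_1,\eps_2,\ldots$, and put
$$
\xi_k=\sum_{j\ge0}\eps_{k+j+1}\varpi^{2j}\qquad(k\ge0),
\qquad\mbox{so that}\quad \xi_k=\varpi^2\xi_{k+1}+\eps_{k+1}.
$$
Write $[z]$ for the column vector $(z,1)^{T}$, and $[\infty]$ for $(1,0)^{T}$.
For $\delta\in D$ and $k\ge0$, define $2\times2$ matrices by
\begin{align*}
a_\delta[\infty]&=\varpi^2[\infty], & a_\delta[0]&=[\delta],\\
e[\eta]&=[\eta], & e[\zeta]&=\varpi^2[\zeta],\\
c_{2k+1}[\infty]&=[\eta], & c_{2k+1}[\xi_k]&=\varpi[\zeta],\\
c_{2k+2}[\infty]&=\varpi[\eta], & c_{2k+2}[\xi_{k+1}]&=[\zeta].
\end{align*}
Each line prescribes a map on a basis of $\OO^2$, so the matrices have entries
in $\OO$. Their reductions have rank one.
The table lists the kernel and the image of each reduction, as points of the
projective line over the residue field.
$$
\begin{array}{c|cccc}
 & a_\delta & e & c_{2k+1} & c_{2k+2}\\ \hline
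\mbox{kernel} & \infty & \zeta & \eps_{k+1} & \infty\\
\mbox{image} & \delta & \eta & \eta & \zeta\\
\log\lvert\det\rvert & -2 & -2 & -1 & -1
\end{array}
$$
Since $a_{\eps_{k+1}}[\xi_{k+1}]=[\xi_k]$, evaluation at $[\infty]$ and
$[\xi_{k+1}]$ shows that
\begin{equation}\label{eqn:relations}
c_{2k+1}\,a_{\eps_{k+1}}=\varpi\,c_{2k+2}\qquad\mbox{and}\qquad
e\,c_{2k+2}=\varpi\,c_{2k+3}.
\end{equation}

Consider the finite alphabet $S_0=\{a_\delta:\delta\in D\}\cup\{e,c_1\}$.
Define words $b_n$ of length $n$ by
$$
b_1=c_1,\qquad b_{2k+2}=b_{2k+1}\,a_{\eps_{k+1}},\qquad b_{2k+3}=e\,b_{2k+2}.
$$
The digits occurring in $b_n$ are $\eps_1,\ldots,\eps_{\lfloor n/2\rfloor}$.
By~(\ref{eqn:relations}), the product of the letters of $b_n$ is
$\varpi^{n-1}c_n$.
We call the words $a_\delta$, $e$ and $b_n$ \emph{pieces}, and we call the
matrices $a_\delta$, $e$ and $c_n$ their \emph{normalizations}.

\begin{lem}\label{lem:pieces}
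We have $\lambda(a_\delta)=\lambda(e)=(0,-2)$ and $\lambda(b_n)=(1-n,-n)$.
Every nonempty word $w$ in $S_0$ has a cyclic permutation that is a
concatenation of pieces $z_1\cdots z_m$ with
$$\lambda(w)=\lambda(z_1)+\cdots+\lambda(z_m).$$
\end{lem}

\begin{proof}
Call an ordered pair of pieces $(z,z')$ \emph{bad} if the kernel listed in the
table for the normalization of $z$ equals the image listed for that of $z'$.
The only bad pairs are $(b_{2k+1},a_{\eps_{k+1}})$ and $(e,b_{2k+2})$.
In both cases $z\ne z'$, and $zz'$ is again a piece.

Write $w$ around a circle and cut it into letters, which are pieces.
As long as two consecutive pieces form a bad pair, merge them.
The process ends with a cyclic sequence $z_1,\ldots,z_m$ having no bad pair.
Let $g$ be the product of the normalizations of $z_1,\ldots,z_m$.
The reduction of $g$ is a product of matrices of rank one in which no kernel
equals the cyclically next image, so it has nonzero trace.
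Hence $\rho(g)=1$ and $\lambda(g)=(0,\log|\det g|)$.
The same reasoning applies to a single piece and gives the stated values.
The formula for $\lambda(w)$ follows, because determinants and scalar factors
are multiplicative, and a cyclic permutation does not change the eigenvalues.
\end{proof}

\begin{thm}\label{thm:negative}
Let $K$ be a complete valued field whose absolute value is nontrivial.
\begin{enumerate}
\item[(i)] If the residue field has at least four elements, then there is a
set $S\subset\GL_2(K)$ of four matrices, generating a Zariski-dense subgroup,
such that $\conv J(S)$ has infinitely many extreme points.
\item[(ii)] If the residue field has at least five elements, then every
nonempty compact convex subset of\/ $\R^2$ is affinely equivalent to a face of\/
$\conv J(S)$ for some set $S$ of five matrices in
$\GL_1(K)\times\GL_2(K)\subset\GL_3(K)$.
\end{enumerate}
\end{thm}

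\begin{proof}
(i)\ \
Take $D=\{0,1\}$, and let $\eps_k=1$ exactly when $k$ is a square.
Let $S$ be obtained from $S_0$ by replacing $a_1$ with $\varpi a_1$.
Rescaling a letter preserves the additivity in Lemma~\ref{lem:pieces}.
So each $\lambda(w)/|w|$ is a convex combination of points $\lambda(z)/|z|$
with $z$ a piece, and $\conv J(S)$ is the convex hull of the closure of the set
of these points.

Let $f_n$ be the number of occurrences of the digit $1$ in $b_n$.
Then $f_n\to\infty$ and $f_n/n\to0$, and now
$\lambda(b_n)=(1-n-f_n,\,-n-f_n)$.
In the affine coordinates $(X,Y)=(-1-x_2,\ x_1-x_2)$, we obtain
$$
\conv J(S)=\conv\Bigl(\bigl\{(0,0),(1,2),(2,2)\bigr\}\cup
\Bigl\{\Bigl(\frac{f_n}n,\frac1n\Bigr):n\ge1\Bigr\}\Bigr).
$$
Every point of this set other than $(0,0)$ has $Y>0$.
If it had only finitely many extreme points, then an inequality $X\le BY$
would hold on all of it, for some constant $B$.
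This is impossible because $f_n\to\infty$.

Let $H$ be the identity component of the Zariski closure of the group generated
by $S$. It contains positive powers of $a_0$ and of $e$, and these have no
common eigenvector. By the Lie--Kolchin theorem $H$ is not solvable,
so it contains $\operatorname{SL}_2$.
Since $\det a_0$ has infinite order, $H=\GL_2$.

\medskip
(ii)\ \
Take $D=\{0,1,\delta\}$. After an affine change, the given set is a subset
$\Omega$ of the triangle of probability vectors indexed by $D$.

We first choose the digits so that the frequency vectors of
$\eps_1\cdots\eps_k$ have $\Omega$ as their set of limit points.
Let $(\alpha_j)$ be a sequence in $\Omega$ all of whose tails are dense
in $\Omega$. Put $\gamma_k=\alpha_j$ for $j!\le k<(j+1)!$.
The averages $(\gamma_1+\cdots+\gamma_k)/k$ lie in $\Omega$, and for
$k=(j+1)!-1$ the average is within $O(1/j)$ of $\alpha_j$.
So their set of limit points is $\Omega$.
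Let $\nu_k\in\Z^D$ count the digits among $\eps_1,\ldots,\eps_k$, and choose
$\eps_k$ inductively as the index of a largest coordinate of
$\gamma_1+\cdots+\gamma_k-\nu_{k-1}$.
That coordinate is positive, since the coordinates add up to $1$.
By induction, the coordinates of $\gamma_1+\cdots+\gamma_k-\nu_k$ exceed $-1$
and add up to $0$, so they are bounded.
Hence the set of limit points of $\nu_k/k$ is $\Omega$.

Let $S$ consist of
$$
\diag(1,a_0),\quad\diag(1,\varpi a_1),\quad\diag(\varpi^{-1},a_\delta),\quad
\diag(1,e),\quad\diag(1,c_1).
$$
In every product, the $1\times1$ block is an eigenvalue of largest absolute
value. So the additivity in Lemma~\ref{lem:pieces} persists, and
$\conv J(S)$ is again the convex hull of the closure of the set of points
$\lambda(z)/|z|$.
Let $f_n$ and $g_n$ count the digits $1$ and $\delta$ in $b_n$.
In the affine coordinates $(x_1,\ -1-x_3,\ x_2-x_3)$, the point
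$\lambda(b_n)/n$ is $(g_n/n,\ f_n/n,\ 1/n)$,
and the other four pieces have last coordinate $2$.
The face of $\conv J(S)$ on which the last coordinate vanishes is therefore
the convex hull of the limit points of $(g_n/n,\ f_n/n,\ 0)$.
This is the image of $\Omega$ under the injective affine map
$\alpha\mapsto(\alpha(\delta)/2,\ \alpha(1)/2,\ 0)$.
\end{proof}

Theorem~\ref{thm:negative} applies to $\Q_p$ for all $p\ge5$.
For an arbitrary non-archimedean local field $K$, we can apply (i) to the
unramified quadratic extension and restrict scalars.
This only repeats each coordinate of the Jordan vectors twice.
So statement (3) fails in $\GL_4(K)$ for every such $K$.

\section{Some arithmetic problems}\label{sec:arith}

For the usual absolute value on $\Q$, Blondel and Tsitsiklis~\cite{BT00}
proved that no algorithm decides whether a pair of rational matrices has joint
spectral radius at most $1$.
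The corresponding problem for denominators turns out to be solvable.

For $g\in\Mat_d(\Q)$, let $\den(g)$ be the least positive integer $q$ such that
$qg$ has integer entries.
We write $\Vert\cdot\Vert_p$ and $\rho_p$ for the norm and the spectral radius
attached to the $p$-adic absolute value, normalized by $|p|_p=1/p$. Then
$$\den(g)=\prod_p\max\{1,\Vert g\Vert_p\}.$$
Different primes may favor different products, so the largest denominator
cannot be found one prime at a time.

\begin{thm}\label{thm:den}
Let $S\subset\Mat_d(\Q)$ be a finite set, and let $p_1,\ldots,p_r$ be the primes
dividing the denominators of its elements, where $r\ge1$.
Put $N=(r+1)^{r(d+1)^4}$ and
$$
\beta=\max_{1\le n\le N}\ \max_{g\in S^n}\
\Bigl(\prod_{k=1}^r\max\{1,\rho_{p_k}(g)\}\Bigr)^{1/n}.
$$
\begin{enumerate}
\item[(i)] There is a constant $B$ such that
$\beta^n\le\max_{g\in S^n}\den(g)\le B\beta^n$ for all $n\ge1$.
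\item[(ii)] The number $\beta$ is a root of a positive integer, and there is an
algorithm that computes it exactly from $S$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)\ \
Let $K_k$ be $\Q$ with the $p_k$-adic absolute value, let
$\pi_k(g)=\diag(g,1)$, and let $t_k=1$.
Then $\Phi(g)=\den(g)$ and $\Psi(g)=\prod_k\max\{1,\rho_{p_k}(g)\}$ for every
product $g$ of elements of $S$.
Apply Theorem~\ref{thm:words}. Since $\beta\ge1$, the finitely many $n<n_0$
can be absorbed into $B$.

\medskip
(ii)\ \
Each $\rho_p(g)$ is zero or a rational power of $p$, and it can be read off from
the Newton polygon of the characteristic polynomial of $g$.
So $\beta$ is the largest member of an explicit finite list of roots of
positive integers.
\end{proof}

In the same way, the set $E$ of Theorem~\ref{thm:positive} can be listed from
finitely many Newton polygons.

\begin{cor}
There is an algorithm that, given a prime $p$ and a nonempty finite set
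$S\subset\GL_d(\Q)$, computes the polytope $P(S)$ and the positive boundary of\/
$\conv J(S)$ for the $p$-adic absolute value.
\end{cor}

\end{document}
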